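\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\nucdim}{\dim_{\operatorname{nuc}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}

\title[Nuclear dimension without classification]{The nuclear dimension of purely infinite graph $C^*$-algebras without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graph algebras, nuclear dimension}
\subjclass[2020]{Primary: 46L05, 46L35}

\begin{document}

\begin{abstract}
Suppose that a graph $C^*$-algebra has a nonzero purely infinite ideal $I$ with AF
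quotient. Ruiz, Sims and Tomforde showed that its nuclear dimension is at most~2, and is~1
when $I$ has finitely many ideals. We give a short, explicit proof that the value is
always~1. The proof uses no classification or absorption theorem, and it bounds the
nuclear dimension by~1 for every graph satisfying Condition~(K).
\end{abstract}

\maketitle

\section{Introduction}

Nuclear dimension, defined by Winter and Zacharias \cite{WZ}, extends covering dimension
to $C^*$-algebras. Informally, an algebra has nuclear dimension at most~1 if its identity
map can be approximated by sums of two maps, or colours, each of which passes through a
finite-dimensional algebra and returns by a map preserving orthogonality. Finiteness of
nuclear dimension is a hypothesis of classification theorems. For purely infinite
algebras, however, the usual computations of its value depend on classification theorems
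themselves.

This dependence begins with the Cuntz algebras. Winter and Zacharias found two-coloured
approximations, not of the identity, but of homomorphisms that multiply $K$-theory by a
large integer $m$. For suitable $m$, classification converts these homomorphisms into the
identity. Enders \cite{Enders} widened the method by combining the maps for $m+1$ and $m$
with an automorphism that changes signs in $K$-theory. Ruiz, Sims and Tomforde \cite{RST}
adapted it to nonsimple graph algebras by means of filtered $K$-theory and Kirchberg's
ideal-related classification. Their main theorem says that a purely infinite graph algebra
with finitely many ideals has nuclear dimension~1 \cite[Theorem~4.1]{RST}. They extended
this to graph algebras with such an ideal and an AF quotient, and obtained the bound~2 when
the ideal has infinitely many ideals \cite[Theorem~6.1]{RST}.

More general results have since been found. Bosa, Gabe, Sims and White \cite{BGSW} proved
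that separable nuclear $\Oo_\infty$-stable algebras have nuclear dimension~1, using
quasidiagonality of cones and the classification of $\Oo_2$-stable maps. The preprint
\cite{OAI} gives the upper bound~1 for separable nuclear $\mathcal Z$-stable algebras. To
apply either result to a graph algebra one must first establish tensorial absorption. For
graphs satisfying Condition~(K), Faurot and Schafhauser \cite{FS} derived the bound~2 from
\cite{BGSW}. Evington, Faurot and Schafhauser \cite{EFS} recently lowered this to~1, for a
still larger class of graphs, using a $KK$-uniqueness theorem together with
Kirchberg--Phillips classification. The closest work we know that avoids classification is
an observation of Hirshberg and Phillips \cite{HP}: the Rokhlin property of the shift on a
UHF algebra \cite{BKRS} and the crossed-product estimates of \cite{HWZ} give the bound~3
for $\Oo_n$, and the bound~1 when $n$ is even.

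Here we prove directly that $\nucdim(C^*(E)) \le 1$ whenever $E$ satisfies Condition~(K)
(Theorem~\ref{thm:K}). We deduce that $\nucdim(C^*(E)) = 1$ whenever $C^*(E)$ has a nonzero
purely infinite ideal with AF quotient (Theorem~\ref{thm:main}), which contains both of the
theorems of \cite{RST} quoted above. These values are known from \cite{EFS}; our
contribution is the proof. It makes no use of ideal lattices, order-zero lifting or
desingularization, and no $K$-groups are computed. Apart from basic properties of completely
positive maps, nuclear dimension and pure infiniteness, its one outside ingredient is
Brown's theorem on extensions of AF algebras.

The idea is as follows. Let $E$ be finite with no sinks, and let $U_m$ be the cyclic shift
of order $m$. The homomorphism $\kappa_m : s_e \mapsto s_e \otimes U_m$ is easily
approximated by a sum of two maps into AF subalgebras. Condition~(K) supplies isometries
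$W_1, \dots, W_m$ with orthogonal ranges such that $s_e W_k \approx \omega^k W_k s_e$, where
$\omega = \exp(2\pi\mathrm{i}/m)$. Putting $P = \sum_k W_kW_k^*$ and $R = 1-P$, we have
\[
1 = \Big(R + \sum_{k=1}^m W_k R W_k^*\Big) + \sum_{k=1}^m W_k P W_k^*.
\]
On the first summand the identity map looks like $\kappa_{m+1}$, and on the second it looks
like $\kappa_m$. This decomposition does the work that classification does in \cite{RST}.
Because both colours lie in AF subalgebras, an AF ideal can then be added without a third
colour, and that is all we need to reach infinite graphs.

Several ingredients are borrowed. The approximation of $\kappa_m$ is a version of those in
\cite[Section~7]{WZ} and \cite[Section~2]{RST}, and the use of both $m$ and $m+1$ parallels
\cite{Enders}. Averaging along an orbit, and trading $1 \oplus U_m$ for $U_{m+1}$, are
devices from the proofs of Rokhlin-type theorems by Kishimoto \cite{Kishimoto} and Nakamura
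\cite{Nakamura}. R{\o}rdam \cite{Rordam} used the Rokhlin property of the shift to classify
simple Cuntz--Krieger algebras. Definition~\ref{dfn:dec} is a variant of Jaime and Willett's
weak complexity rank one \cite{JW}. The reuse of a colour in an extension goes back to Brake
and Winter \cite{BW}, and the reduction to finite subgraphs follows
\cite{JP,RST,FS}. We prove all of these steps in the form required.

\medskip

In Section~\ref{sec:approx} we approximate the maps $\kappa_m$. In
Section~\ref{sec:towers} we recover the identity map from them, which settles the case of
finite graphs with no sinks. Section~\ref{sec:ext} treats extensions by AF ideals and passes
to arbitrary graphs satisfying Condition~(K). The main theorem is deduced in
Section~\ref{sec:main}.

\section{Approximation by AF subalgebras}\label{sec:approx}

In this section we fix notation, and then approximate certain homomorphisms from a graph
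algebra into its matrix amplifications by sums of two maps with AF ranges.

Graphs $E = (E^0, E^1, r, s)$ are countable, and paths $\mu = \mu_1 \cdots \mu_n$ satisfy
$r(\mu_j) = s(\mu_{j+1})$. Vertices count as paths of length zero. We write $E^n$ for the
set of paths of length $n$, and $vE^n$ for those with source $v$. The Toeplitz algebra
$\Tt C^*(E)$ is universal for mutually orthogonal projections $q_v$ and elements $t_e$ such
that $t_e^*t_e = q_{r(e)}$, and $\sum_{e \in S} t_et_e^* \le q_v$ for every finite
$S \subseteq vE^1$. The graph algebra $C^*(E)$, with generators $p_v$ and $s_e$, is the
quotient obtained by imposing the Cuntz--Krieger relation
\[
p_v = \sum_{e \in vE^1} s_es_e^* \qquad\text{whenever } 0 < |vE^1| < \infty.
\]
The elements $s_\mu s_\nu^*$ with $r(\mu) = r(\nu)$ span a dense subspace of $C^*(E)$, and
$s_\nu^* s_\mu = 0$ unless one of $\mu, \nu$ extends the other. The gauge action $\gamma$ of
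$\TT$ fixes each $p_v$ and satisfies $\gamma_z(s_e) = zs_e$. See \cite{Raeburn} for
background, noting that edges are reversed there.

We abbreviate ``completely positive and contractive'' to cpc. A cpc map has order zero if
it preserves orthogonality of positive elements; homomorphisms are examples. By definition
\cite{WZ}, $\nucdim(A) \le n$ if the identity map on $A$ is a point-norm limit of maps
$\varphi \circ \psi$, where $\psi : A \to F_0 \oplus \dots \oplus F_n$ is cpc, the $F_i$
are finite dimensional, and $\varphi$ is a linear map whose restriction to each $F_i$ is cpc
of order zero. Our approximations will be of a special kind.

\begin{dfn}\label{dfn:dec}
A $C^*$-algebra $A$ is \emph{AF-decomposable} if, for every finite $X \subseteq A$ and every
$\varepsilon > 0$, there are AF subalgebras $D_0, D_1 \subseteq A$ and cpc maps
$\Phi_i : A \to D_i$ such that $\|\Phi_0(a) + \Phi_1(a) - a\| < \varepsilon$ for all
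$a \in X$.
\end{dfn}

\begin{lem}\label{lem:fd}
If $A$ is AF-decomposable, then the $D_i$ in Definition~\ref{dfn:dec} can be chosen finite
dimensional, and $\nucdim(A) \le 1$.
\end{lem}
\begin{proof}
Given $\delta > 0$, take a finite-dimensional subalgebra $F_i \subseteq D_i$ containing
$\Phi_i(X)$ to within $\delta$. Arveson's extension theorem \cite[Theorem~1.6.1]{BO} extends
the identity map of $F_i$ to a cpc map $D_i \to F_i$. This map moves each point of
$\Phi_i(X)$ by at most $2\delta$, so composing with it proves the first statement. For the
second, take $\psi = (\Phi_0, \Phi_1)$ and $\varphi(x,y) = x+y$.
\end{proof}

\begin{ntn}
For $m \ge 1$, let $\theta_{j,k}$ be the matrix units of $M_m$, with integer indices read
modulo $m$, and let $U_m = \sum_{k=0}^{m-1} \theta_{k+1,k}$. By universality there is a
homomorphism $\kappa_m : C^*(E) \to C^*(E) \otimes M_m$ such that
\[
\kappa_m(p_v) = p_v \otimes 1 \qquad\text{and}\qquad \kappa_m(s_e) = s_e \otimes U_m.
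\]
\end{ntn}

\begin{prp}\label{prp:kappa}
Let $E$ be a finite graph with no sinks, and let $A = C^*(E)$. For $m \ge 1$ and $i = 0,1$
there are AF subalgebras $D_i^m \subseteq A \otimes M_m$ and cpc maps
$\Phi_i^m : A \to D_i^m$ such that
\[
\lim_{m \to \infty} \|\Phi_0^m(a) + \Phi_1^m(a) - \kappa_m(a)\| = 0
\qquad\text{for all } a \in A.
\]
\end{prp}
\begin{proof}
Fix $m$. The set $Z_i = \ZZ \cap [im/2,\, im/2 + m)$ contains exactly one integer from each
residue class modulo $m$. So, for each $l \ge 0$, the finite-dimensional space
\[
\lsp\{s_\mu s_\nu^* \otimes \theta_{j,k} : j,k \in Z_i,\ |\mu| = l+j,\ |\nu| = l+k\}
\]
is a $*$-subalgebra of $A \otimes M_m$. These algebras increase with $l$ by the
Cuntz--Krieger relation. The closure $D_i^m$ of their union is therefore AF, and by the same
relation it contains $s_\mu s_\nu^* \otimes \theta_{j,k}$ whenever $j,k \in Z_i$ and
$|\mu| - |\nu| = j-k$.

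Define $f_i : \ZZ \to [0,1]$ by $f_i(k) = \sin(\pi k/m - i\pi/2)$ for $k \in Z_i$, and
$f_i(k) = 0$ otherwise. This function is Lipschitz with constant $\pi/m$. The matrices
$h_i = \sum_{k \in Z_i} f_i(k)^2\theta_{k,k}$ satisfy $h_0 + h_1 = 1$, because
$\sin^2 + \cos^2 = 1$. Using normalized Haar measure, put
\[
\Phi_i^m(a) = \int_{\TT} \gamma_z(a) \otimes
   \Big(\sum_{j,k \in Z_i} z^{k-j} f_i(j) f_i(k)\, \theta_{j,k}\Big)\, dz.
\]
The matrix in parentheses is positive, so $\Phi_i^m$ is completely positive. It is
contractive since $\Phi_i^m(1) = 1 \otimes h_i$. If $a = s_\mu s_\nu^*$ and
$n = |\mu| - |\nu|$, then only the terms with $j = k+n$ survive integration, and so
\[
\Phi_i^m(a) = a \otimes \sum_{k \in Z_i} f_i(k+n) f_i(k)\,\theta_{k+n,k}.
\]
Each nonzero term has $k+n \in Z_i$. Hence $\Phi_i^m$ takes values in $D_i^m$. As
$\theta_{k+n,k} = U_m^n\theta_{k,k}$, the Lipschitz bound gives
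$\|\Phi_i^m(a) - a \otimes U_m^n h_i\| \le \pi|n|/m$. Summing over $i$, we obtain
\[
\|\Phi_0^m(a) + \Phi_1^m(a) - \kappa_m(a)\| \le 2\pi|n|/m.
\]
The result follows by linearity and density, since all three maps are contractive.
\end{proof}

\section{A technique of Kishimoto}\label{sec:towers}

In this section we recover the identity map from $\kappa_m$ and $\kappa_{m+1}$, and so
establish the following theorem. Its proof closes the section.

\begin{thm}\label{thm:finite}
If $E$ is a finite graph with no sinks that satisfies Condition~(K), then $C^*(E)$ is
AF-decomposable.
\end{thm}

A \emph{closed path} at $v$ is a path of positive length from $v$ to $v$. It is a
\emph{first-return path} if it does not visit $v$ in between. Condition~(K) says that no
vertex has exactly one first-return path. Closed paths factor uniquely into first-return
paths, so Condition~(K) is equivalent to the following statement:
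\begin{equation}\label{eq:K}
\parbox{0.8\textwidth}{every vertex that has a closed path has two distinct closed paths of
the same length.}
\end{equation}
Indeed, if $\alpha \ne \beta$ are first-return paths at $v$, then
$\alpha\beta \ne \beta\alpha$; and if $\alpha$ is the only one, then every closed path at
$v$ is a power of $\alpha$.

For the rest of the section, $E$ is as in Theorem~\ref{thm:finite} and $A = C^*(E)$. Let
$C \subseteq A$ be the commutant of the projections $p_v$, and put
\[
\lambda(x) = \sum_{e \in E^1} s_e x s_e^* \qquad (x \in C).
\]
The relations $s_e^*s_f = \delta_{e,f}\,p_{r(e)}$ and $\sum_e s_es_e^* = 1$ show that
$\lambda$ is a unital endomorphism of $C$ and that
\begin{equation}\label{eq:shift}
s_e x = \lambda(x)s_e \qquad (x \in C,\ e \in E^1).
\end{equation}
We write $\sigma$ for the shift on infinite paths, which deletes the first edge.

\begin{lem}\label{lem:tower}
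For each $N \ge 1$ there is an isometry $w \in C$ such that the isometries
$w, \lambda(w), \dots, \lambda^N(w)$ have mutually orthogonal ranges.
\end{lem}
\begin{proof}
Start from $1 = \sum_v p_v$, and replace a term $s_\mu s_\mu^*$ by
$\sum_{e \in r(\mu)E^1} s_{\mu e}s_{\mu e}^*$ whenever $r(\mu)$ has no closed path. This
process stops, because every path of length $|E^0|$ repeats a vertex. We obtain
\[
1 = \sum_{i=1}^n s_{\mu^i}s_{\mu^i}^*,
\]
where each vertex $r(\mu^i)$ has a closed path.

By \eqref{eq:K}, there are infinitely many infinite paths consisting of $\mu^i$ followed by
a sequence of closed paths at $r(\mu^i)$. Since $E$ is finite, each $\sigma^j$ with
$j \ge 1$ is finite-to-one and has finitely many fixed points. We can therefore choose such
paths $x^1, \dots, x^n$ one at a time, avoiding finitely many possibilities at each step, so
that
\[
\sigma^j(x^i) \ne x^k \qquad (1 \le i,k \le n,\ 1 \le j \le N).
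\]
Take $L$ so large that each of these pairs differs within its first $L$ edges. Let $\nu^i$
be an initial segment of $x^i$ of length at least $L+N$ that consists of $\mu^i$ followed
by a closed path. Define
\[
w = \sum_{i=1}^n s_{\nu^i}s_{\mu^i}^*.
\]
Then $w \in C$ because $s(\nu^i) = s(\mu^i)$. The $s_{\mu^i}$ have orthogonal ranges, so
$s_{\nu^i}^*s_{\nu^k} = \delta_{i,k}\,p_{r(\mu^i)}$, and hence $w^*w = 1$.

For $1 \le j \le N$, each term of $w^*\lambda^j(w)$ contains a factor
$s_{\nu^i}^*s_{\tau\nu^k}$ with $|\tau| = j$. The edges of $\nu^i$ and of $\tau\nu^k$ in
positions $j+1, \dots, j+L$ are the first $L$ edges of $\sigma^j(x^i)$ and of $x^k$
respectively. So neither path extends the other, and $w^*\lambda^j(w) = 0$. Applying powers
of $\lambda$ completes the proof.
\end{proof}

\begin{prp}\label{prp:theta}
There are homomorphisms
$\Theta_m : (A \otimes M_{m+1}) \oplus (A \otimes M_m) \to A$ such that
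\[
\lim_{m \to \infty} \Theta_m\big(\kappa_{m+1}(a), \kappa_m(a)\big) = a
\qquad\text{for all } a \in A.
\]
\end{prp}
\begin{proof}
Fix $m$, and put $\omega = \exp(2\pi\mathrm{i}/m)$ and
$\zeta = \exp(2\pi\mathrm{i}/(m+1))$. After a change of basis we may assume that
\[
U_{m+1} = \diag(1, \zeta, \dots, \zeta^m) \qquad\text{and}\qquad
U_m = \diag(\omega, \omega^2, \dots, \omega^m).
\]
Let $N$ be a multiple of $m$, and take $w$ from Lemma~\ref{lem:tower}. The elements below
depend on $N$, and we write $x \approx y$ if $\|x-y\| \to 0$ as $N \to \infty$ with $m$
fixed. Define
\[
W_k = \frac{1}{\sqrt N}\sum_{j=0}^{N-1} \omega^{-jk}\lambda^j(w) \in C
\qquad (1 \le k \le m).
\]
Since $m$ divides $N$, we have $W_k^*W_l = \delta_{k,l}1$ and
\[
\lambda(W_k) = \omega^k\Big(W_k + \frac{\lambda^N(w) - w}{\sqrt N}\Big)
\approx \omega^k W_k.
\]
So the projection $P = \sum_{k=1}^m W_kW_k^*$ satisfies $\lambda(P) \approx P$. Let
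$R = 1-P$. By \eqref{eq:shift},
\[
Ps_e \approx \lambda(P)s_e = s_eP = \sum_{k=1}^m \lambda(W_k)s_eW_k^*,
\]
and therefore
\begin{equation}\label{eq:se}
s_e \approx Rs_e + \sum_{k=1}^m \omega^k W_k s_e W_k^*.
\end{equation}

Next we perturb the $s_e$ so that they commute exactly with $P$. For large $N$ the element
$P\lambda(P) + (1-P)(1-\lambda(P))$ of $C$ is close to $1$. The unitary $u \in C$ in its
polar decomposition satisfies $u \approx 1$ and $u\lambda(P) = Pu$. As $u$ commutes with the
$p_v$, the elements $p_v$ and $us_e$ satisfy the defining relations of $C^*(E)$. Hence there
is a homomorphism $\phi : A \to A$ with $\phi(p_v) = p_v$ and $\phi(s_e) = us_e$. Since
$us_eP = u\lambda(P)s_e = Pus_e$, the range of $\phi$ commutes with $P$ and $R$.

Consider the row matrix
\[
V = \big(R,\ W_1R,\ \dots,\ W_mR,\ \ W_1P,\ \dots,\ W_mP\big).
\]
Using $RW_k = 0$ and $W_k^*W_l = \delta_{k,l}1$, we find that $VV^* = 1$ and that $V^*V$ is
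diagonal, with $m+1$ entries $R$ followed by $m$ entries $P$. For
$x \in A \otimes M_{m+1}$ and $y \in A \otimes M_m$, apply $\phi$ entrywise and set
\[
\Theta_m(x,y) = V \begin{pmatrix} \phi(x) & 0 \\ 0 & \phi(y) \end{pmatrix} V^*.
\]
The middle matrix commutes with the projection $V^*V$, so $\Theta_m$ is a homomorphism. The
entries of $V$ lie in $C$, so $\Theta_m(\kappa_{m+1}(p_v), \kappa_m(p_v)) = p_v$. Moreover,
\begin{align*}
\Theta_m\big(\kappa_{m+1}(s_e), \kappa_m(s_e)\big)
 &= Rus_e + \sum_{k=1}^m W_k(\zeta^kR + \omega^kP)us_eW_k^* \\
 &\approx s_e + \sum_{k=1}^m (\zeta^k - \omega^k)\, W_kRs_eW_k^*,
\end{align*}
where the second line uses $u \approx 1$ and \eqref{eq:se}. The $W_k$ have orthogonal
ranges, so the last sum has norm at most
\[
\max_{1 \le k \le m} |\zeta^k - \omega^k|
 \le 2\pi m\Big(\frac1m - \frac1{m+1}\Big) < \frac{2\pi}{m}.
\]
We now fix $N$ so large that
$\|\Theta_m(\kappa_{m+1}(s_e), \kappa_m(s_e)) - s_e\| < 2\pi/m$ for each of the finitely
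many edges $e$. The homomorphisms $a \mapsto \Theta_m(\kappa_{m+1}(a), \kappa_m(a))$ then
converge to the identity on the generators of $A$, and hence on all of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In the notation of Propositions \ref{prp:kappa} and~\ref{prp:theta}, the maps
\[
a \mapsto \Theta_m\big(\Phi_i^{m+1}(a), \Phi_i^m(a)\big) \qquad (i = 0,1)
\]
are cpc, and take values in the AF algebras $\Theta_m(D_i^{m+1} \oplus D_i^m)$. The two
propositions show that their sum converges pointwise to the identity as $m \to \infty$.
\end{proof}

\section{Extensions by AF ideals and infinite graphs}\label{sec:ext}

In this section we show that AF-decomposability survives extension by an AF ideal. This
covers the Toeplitz algebras of finite graphs, and a direct limit then gives the following
result.

\begin{thm}\label{thm:K}
Let $E$ be a directed graph satisfying Condition~(K). Then $\Tt C^*(E)$ and $C^*(E)$ have
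nuclear dimension at most~$1$.
\end{thm}

We use three classical facts about an ideal $J$ of a separable $C^*$-algebra $B$.
\begin{itemize}
\item If $J$ and $B/J$ are AF, then so is $B$ (Brown \cite{Brown}; see
\cite[Section~III.6]{Davidson}).
\item Every cpc map from a finite-dimensional $C^*$-algebra to $B/J$ has a cpc lift to $B$
\cite{CE}.
\item There is an approximate identity $(g_n)$ of positive contractions in $J$ such that
$\|g_nb - bg_n\| \to 0$ for all $b \in B$ \cite[Theorem~1.2.1]{BO}.
\end{itemize}

\begin{prp}\label{prp:ext}
Let $J$ be an AF ideal of a separable unital $C^*$-algebra $B$. If $B/J$ is
AF-decomposable, then so is $B$.
\end{prp}
\begin{proof}
Let $Q : B \to B/J$ be the quotient map, and fix a finite set $X \subseteq B$ and
$\varepsilon > 0$. By Lemma~\ref{lem:fd}, there are finite-dimensional subalgebras
$F_i \subseteq B/J$ and cpc maps $\Phi_i : B/J \to F_i$ whose sum is within $\varepsilon$ of
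the identity on $Q(X)$. By Brown's theorem, $D_i = Q^{-1}(F_i)$ is AF. Choose cpc lifts
$L_i : F_i \to D_i$ of the identity maps of the $F_i$, and put
$\Psi_i = L_i \circ \Phi_i \circ Q$.

With $(g_n)$ as above, let $c_n = g_n^{1/2}$ and $d_n = (1-g_n)^{1/2}$, and define
\[
\Psi_{0,n}(b) = c_nbc_n + d_n\Psi_0(b)d_n \qquad\text{and}\qquad
\Psi_{1,n}(b) = d_n\Psi_1(b)d_n.
\]
These maps are cpc because $c_n^2 + d_n^2 = 1$. Each $\Psi_{i,n}$ agrees with $\Psi_i$
modulo $J$, and so takes values in $D_i$. For $b \in X$,
\[
\Psi_{0,n}(b) + \Psi_{1,n}(b) - b
 = (c_nbc_n + d_nbd_n - b) + d_n\big(\Psi_0(b) + \Psi_1(b) - b\big)d_n.
\]
The first term tends to $0$ because $c_n$ and $d_n$ asymptotically commute with $b$. The
norm of the second tends to $\|Q(\Psi_0(b) + \Psi_1(b) - b)\| < \varepsilon$. So any
sufficiently large $n$ gives the required maps.
\end{proof}

\begin{lem}\label{lem:toeplitz}
If $G$ is a finite graph satisfying Condition~(K), then $\Tt C^*(G)$ is AF-decomposable.
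\end{lem}
\begin{proof}
For every vertex $v$, including the sinks, let
$\Delta_v = q_v - \sum_{e \in vG^1} t_et_e^*$. Then $\Delta_vt_e = 0$ for every edge $e$. It
follows that the ideal $J$ generated by the $\Delta_v$ is the closed span of the elements
$t_\mu\Delta_vt_\nu^*$ with $r(\mu) = r(\nu) = v$, and that these elements satisfy
\[
(t_\mu\Delta_vt_\nu^*)(t_{\mu'}\Delta_{v'}t_{\nu'}^*)
 = \delta_{\nu,\mu'}\,t_\mu\Delta_vt_{\nu'}^*.
\]
Those with $|\mu|, |\nu| \le n$ span a finite-dimensional $*$-algebra, so $J$ is AF.

Let $H$ be the subgraph consisting of the vertices and edges that lie on infinite paths in
$G$. It has no sinks and contains every closed path of $G$, so it satisfies Condition~(K).
Modulo $J$, we have $q_v = \sum_{\mu \in vG^n} t_\mu t_\mu^*$ for all $v$ and $n$. If
$v \notin H^0$, this sum is empty for large $n$. Thus the generators indexed outside $H$
vanish in the quotient, and the remaining ones satisfy the relations of $C^*(H)$.
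Conversely, the generators of $C^*(H)$, extended by zero, satisfy the relations of
$\Tt C^*(G)$ with every $\Delta_v = 0$. Hence $\Tt C^*(G)/J \cong C^*(H)$, read as $0$ if
$H$ is empty. Now apply Theorem~\ref{thm:finite} and Proposition~\ref{prp:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
We claim that each finite subgraph of $E$ lies in a finite subgraph $G$ satisfying
Condition~(K). For each vertex $v$ of the given subgraph that has a closed path in $E$,
adjoin two distinct closed paths $\alpha_v, \beta_v$ at $v$ of the same length. Call the
result $G$. A vertex $u$ that has a closed path in $G$ lies on some $\alpha_v$ or $\beta_v$,
so $G$ contains a path $\tau$ from $u$ to $v$ and a path $\tau'$ from $v$ to $u$. The closed
paths $\tau\alpha_v\tau'$ and $\tau\beta_v\tau'$ verify \eqref{eq:K} at $u$, proving the
claim.

Thus $E$ is an increasing union of finite subgraphs $G_n$ satisfying Condition~(K). In
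either $\Tt C^*(E)$ or $C^*(E)$, the generators indexed by $G_n$ generate a quotient of
$\Tt C^*(G_n)$, and these subalgebras increase and have dense union. Lemmas
\ref{lem:toeplitz} and~\ref{lem:fd} give $\nucdim(\Tt C^*(G_n)) \le 1$. This finishes the
proof, since an upper bound on nuclear dimension passes to quotients and to direct limits
\cite[Proposition~2.3]{WZ}.
\end{proof}

\section{Purely infinite ideals with AF quotients}\label{sec:main}

In this section we deduce the main theorem. It remains only to see that its hypotheses imply
Condition~(K), and that the dimension is not zero.

\begin{thm}\label{thm:main}
Let $E$ be a directed graph, and let $I$ be a nonzero purely infinite ideal of $C^*(E)$ such
that $C^*(E)/I$ is AF or zero. Then $\nucdim(C^*(E)) = 1$. In particular, every nonzero
purely infinite graph $C^*$-algebra has nuclear dimension~$1$.
\end{thm}

Pure infiniteness is meant in the sense of Kirchberg and R{\o}rdam \cite{KR}. We need to
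know that a purely infinite $C^*$-algebra has no characters, that its nonzero projections
are infinite, and that its hereditary subalgebras are purely infinite
\cite[Definition~4.1, Theorem~4.16 and Proposition~4.17]{KR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A = C^*(E)$, and suppose that some vertex $v$ has exactly one first-return path $\mu$.
Put $x = \mu\mu\mu\cdots$, and let $Y$ be the set of infinite paths of the form $\tau x$
with $\tau$ a finite path. This set is closed under deleting and prefixing edges. So there
is a representation $\rho$ of $A$ on $\ell^2(Y)$ in which $\rho(p_u)$ projects onto the
paths with source $u$, and $\rho(s_e)$ prefixes $e$ to the paths with source $r(e)$. The
only element of $Y$ with source $v$ is $x$, so $\rho(p_v)$ has rank one. Hence
\[
\chi_z(a) = \langle \rho(\gamma_z(a))\delta_x, \delta_x \rangle \qquad (z \in \TT)
\]
defines a pointwise continuous family of characters of $p_vAp_v$, with
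$\chi_z(s_\mu) = z^{|\mu|}$.

The hereditary subalgebra $p_vIp_v$ of $I$ has no characters, so every $\chi_z$ factors
through $p_vAp_v/p_vIp_v$. This algebra is a corner of $A/I$, so it is AF and is densely
spanned by its projections. On each projection, $z \mapsto \chi_z$ is continuous with values
in $\{0,1\}$, and hence constant. So $\chi_z$ does not depend on $z$, contradicting
$\chi_z(s_\mu) = z^{|\mu|}$. Therefore $E$ satisfies Condition~(K), and
Theorem~\ref{thm:K} gives $\nucdim(A) \le 1$.

A separable $C^*$-algebra of nuclear dimension $0$ is AF \cite[Remarks~2.2(iii)]{WZ}. If $A$
were AF, then its nonzero ideal $I$ would be AF and would contain a nonzero finite
projection, which is impossible. Hence $\nucdim(A) = 1$.
\end{proof}

\end{document}
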